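\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{IntroMain}{Theorem~\ref{thm:main} and Corollary~\ref{cor:Lie}}
\newtheorem*{IntroExample}{Theorem~\ref{thm:example}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Li}{\widetilde{\mathfrak{L}}}
\newcommand{\Ri}{\widetilde{\mathrm{R}}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
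\DeclareMathOperator*{\colim}{colim}

\title{Rational goodness of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unit of the adjunction between simplicial sets and complete homotopy Lie algebras is known to model the Bousfield--Kan $\QQ$-completion. We determine, for every finite complex, whether this map is a rational homology equivalence. This happens exactly when the completion is nilpotent, or equivalently when the Lie model has finite dimensional homology in each degree. In all other cases, some rational homology group of the completion has the dimension of the continuum. The proof rests on a Baire category argument. We also construct a countable metabelian group which shows that the criterion fails for general spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsubsection*{\bf Completion versus rationalization}
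Higher Lie theory attaches to a pointed simplicial set $X$ a complete shifted homotopy Lie algebra $\Li(X)$, which integrates back to a space $\Ri\Li(X)$. Robert-Nicoud and Vallette \cite[Section~7.4]{RNV20} proved that, for $X$ connected and finite, the unit
\[
X\longrightarrow \Ri\Li(X)
\]
is the $\QQ$-completion $X\to\QQ_\infty X$ of Bousfield and Kan \cite{BK72}. It is therefore a rationalization when $X$ is nilpotent. For differential graded Lie models, F\'elix, Fuentes, and Murillo \cite{FFM24} have since removed the finiteness hypothesis from this identification; see also \cite{Free26} for an unpointed version.

\medskip

These results do not decide whether the unit preserves rational homology. When it does, $X$ is called \emph{$\QQ$-good}, and the completion is the homological rationalization of $X$. Otherwise $X$ is \emph{$\QQ$-bad}. Nilpotent spaces are good \cite{BK72}, and so are virtually nilpotent ones \cite{DDK77}. The first finite bad complex, $S^1\vee S^1$, was found by Ivanov and Mikhailov \cite{IM19}, in answer to a problem of Bousfield \cite{Bou77}. Their theorem was extended to classifying spaces of very large groups by Benabent Guerrero and Flores \cite{BF25}. More recently, Golub \cite{Gol26} showed, with no finiteness hypothesis, that a wedge $A\vee X$ of connected complexes is bad whenever $H_1(A;\QQ)\neq0$ and $\widetilde H_*(X;\QQ)\neq 0$.

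\medskip

The same question has been considered for Sullivan models. F\'elix and Halperin \cite[Section~9]{FH21} state that the higher homotopy groups of a Sullivan rational space are finite dimensional nilpotent modules; we do not use this. The assertion of \cite[Theorem~1.1]{Zho24} would make every space of finite type good. It is incompatible with \cite{IM19}: its proof identifies the chains on an inverse limit with the inverse limit of the chains.

\subsubsection*{\bf Present results}
We settle the question for all finite complexes.

\begin{IntroMain}
For a pointed connected finite simplicial set $X$, the following are equivalent.
\begin{enumerate}
\item The unit $X\to\Ri\Li(X)\simeq\QQ_\infty X$ is a rational homology equivalence.
\item Every $H_n(\QQ_\infty X;\QQ)$ has dimension less than $2^{\aleph_0}$.
\item The space $\QQ_\infty X$ is nilpotent.
\item The homology $H_n(\Li(X))$ is finite dimensional for every $n\geqslant1$.
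\end{enumerate}
\end{IntroMain}

Thus the nilpotence hypothesis of \cite{RNV20} is optimal up to rational homology equivalence. As an application, every connected finite complex with $b_1>0$ and non-zero Euler characteristic is bad. This includes all closed hyperbolic surfaces. Among connected finite $2$-complexes with $b_1>0$, the good ones are those with the rational cohomology ring of a circle or a torus (Corollary~\ref{cor:examples}).

\medskip

The equivalence of (1), (2), and (3) is proved in a wider setting. It suffices that $X$ has finitely many simplices in each dimension, and that either one Betti number $b_n$ with $n\geqslant 1$ is at most $1$, or $\pi_1X$ is virtually solvable. It cannot be extended to all spaces.

\begin{IntroExample}
There is a countable metabelian group $\Gamma$ such that $K(\Gamma,1)$ is $\QQ$-good and the fundamental group of its $\QQ$-completion is not nilpotent.
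\end{IntroExample}

We do not decide the intermediate case of arbitrary spaces with finite Betti numbers, see Remark~\ref{rem:open}.

\subsubsection*{\bf On the method}
The proofs in \cite{IM19,Gol26} construct explicit uncountable families of cycles. We argue in the opposite direction. If $Y=\QQ_\infty X$ has small homology, then its generic simplices admit a chain homotopy given by countably many formulas. A formula can be applied to several nearby simplices at once, and this forces homology classes to vanish in the fiber powers of $Y$. A dimension count then shows that the nilpotent covers of $Y$ have finite dimensional continuous cohomology. For a finite complex, this leaves room for only finitely many covers in the tower.

\medskip

Several ingredients have antecedents. The dimension count generalizes the role of the lamplighter group in \cite{IM19}. Baire's theorem was used, in a different way, for free pro-$p$ groups in \cite{IM18}. The estimate on Betti numbers follows Dixmier's argument for nilpotent Lie algebras \cite{Dix55}. The appendix adapts the Artin--Rees methods of \cite{BD75,Dwy75}, and the group $\Gamma$ is modeled on Baumslag's metabelian group \cite{Bau72}.

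\subsubsection*{\bf Structure of the paper}
Section~\ref{sec:rec} recalls the completion tower and the descriptive set theory that we need. Section~\ref{sec:generic} contains the Baire category argument. Section~\ref{sec:obstruction} turns it into an obstruction to goodness. Section~\ref{sec:good} proves the classification and constructs $\Gamma$. Appendix~\ref{app} compares continuous and ordinary cohomology.

\subsubsection*{\bf Conventions}
Homology, cohomology, and modules are taken over $\QQ$. We write $C_*$ for unnormalized chains, $W^\vee$ for the linear dual, and $\cc=2^{\aleph_0}$. A module over a group is \emph{nilpotent} if a power of the augmentation ideal kills it. It is \emph{locally nilpotent} if it is a union of finite dimensional nilpotent submodules. A non-zero locally nilpotent module has non-zero invariants.

Until Section~\ref{subsec:example}, $X$ is a connected simplicial set which is \emph{degreewise finite}: every $X_n$ is finite. After collapsing a maximal tree, we assume that $X$ has one vertex.

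\section{Recollections}\label{sec:rec}

We first fix a model of the completion whose sets of simplices are Polish spaces. We then introduce its nilpotent covers and list the results on Polish spaces used later.

\subsection{The completion tower}

For a simplicial group $K$, let $\E K$ be the contractible simplicial group with $(\E K)_i=K_i^{\,i+1}$, where simplicial operators act both on $K$ and on the indices. The quotient $\B K\coloneqq\E K/K$ by the diagonal right action is a classifying space of $K$. The group $(\E K)_i$ acts transitively on $(\B K)_i$. A surjection $K\to K'$ with kernel $K''$ induces a Kan fibration $\B K\to\B K'$ with fiber $\B K''$.

\medskip

Let $G$ be the Kan loop group of $X$. It is free of finite rank in each degree, and $\B G\simeq X$. Write $G=G^1\supseteq G^2\supseteq\cdots$ for its lower central series and $-\otimes\QQ$ for the Malcev completion of nilpotent groups. This functor is exact and preserves rational homology. Set
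\[
\widehat G\coloneqq\lim_m\,(G/G^m)\otimes\QQ\ ,\qquad
\widehat G^m\coloneqq\ker\big(\widehat G\to (G/G^m)\otimes\QQ\big)\ ,
\]
and, for $s\geqslant m\geqslant 1$,
\[
Y\coloneqq\B\widehat G\ ,\quad
Y^{(m)}\coloneqq\B(\widehat G/\widehat G^m)\ ,\quad
E^{(m)}\coloneqq\E\widehat G^m\ ,\quad
F^{(m)}\coloneqq\B\widehat G^m\ ,\quad
F^{(m,s)}\coloneqq\B(\widehat G^m/\widehat G^s)\ .
\]
Then $Y=\lim Y^{(m)}$. The fibers of $Y\to Y^{(m)}$ and $Y^{(s)}\to Y^{(m)}$ are $F^{(m)}$ and $F^{(m,s)}$.

\begin{theorem}[{\cite[Chapter~III, \S6, and Chapter~IV, \S\S4--5]{BK72}}]\label{thm:BK}
The map $X\simeq\B G\to Y$ is a model of the $\QQ$-completion, and $\colim_sH^*(Y^{(s)})\to H^*(X)$ is an isomorphism.
\end{theorem}

Each map $Y^{(s+1)}\to Y^{(s)}$ is a principal fibration. Its fiber is a connected simplicial vector space, finite dimensional in each degree. Hence the spaces $Y^{(s)}$ and $F^{(m,s)}$ are rational nilpotent spaces of finite type, and $\pi_qY=\lim_s\pi_qY^{(s)}$. Moreover, $\pi_1Y^{(m)}$ acts nilpotently on each $H^q(F^{(m,s)})$, by \cite[Chapter~II, \S\S4--5]{BK72}. We put
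\[
H^q_c\big(F^{(m)}\big)\coloneqq\colim_sH^q\big(F^{(m,s)}\big)\ .
\]

\begin{remark}\label{rem:colim}
Let $W$ be the colimit of a sequence of finite dimensional modules $W_s$. The kernel of $W_s\to W$ dies at a finite stage. So $\colim_sH^p(-;W_s)$ is unchanged if each $W_s$ is replaced by its image in $W$. In particular, it equals $H^p(-;W)$ if $p=0$ or if $W$ is finite dimensional. It is also killed by any endomorphism of the sequence which kills $W$.
\end{remark}

\subsection{Nilpotent covers}

The maps $\pi_1Y^{(s+1)}\to\pi_1Y^{(s)}$ are central extensions by finite dimensional vector spaces. We refine this tower, omitting repetitions, to a tower
\[
1=N_0\longleftarrow N_1\longleftarrow N_2\longleftarrow\cdots
\]
of central extensions by $\QQ$. Let $D\in\mathbb{N}\cup\{\infty\}$ be its length. For $j\geqslant1$, we choose a non-trivial element $t_j$ of $\ker(N_j\to N_{j-1})$.

\begin{definition}[Cohomology of the covers]
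Let $Y\cov j$ and, for $s$ large, $Y^{(s)}\cov j$ be the covers of $Y$ and $Y^{(s)}$ with deck group $N_j$. We set
\[
V^q_j\coloneqq\colim_sH^q\big(Y^{(s)}\cov j\big)\ .
\]
We call $X$ \emph{slim} if all the $V_j^q$ are finite dimensional.
\end{definition}

Each $H^q(Y^{(s)}\cov j)$ is a finite dimensional nilpotent $N_j$-module, so $V^q_j$ is locally nilpotent. We have $V^q_0=H^q(X)$ and $V^0_j=\QQ$. With coefficients in a finite dimensional nilpotent module, the group $\QQ$ has the same cohomology as any of its infinite cyclic subgroups. The covers $Y^{(s)}\cov j\to Y^{(s)}\cov{j-1}$ therefore give Wang sequences
\begin{equation}\label{eq:Wang}
0\longrightarrow\coker\big(t_j-1\mid V^{q-1}_j\big)\longrightarrow V^q_{j-1}\longrightarrow\ker\big(t_j-1\mid V^q_j\big)\longrightarrow0\ .
\end{equation}

\begin{lemma}\label{lem:dim}
Let $W$ be an $N_j$-module such that $(g-1)^eW=0$ for all $g\in N_j$. If $W^{N_j}$ is finite dimensional, then $\dim W\leqslant e^j\dim W^{N_j}$.
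\end{lemma}

\begin{proof}
Let $W_i$ be the space of invariants of $\ker(N_j\to N_i)$. It is an $N_i$-module. In characteristic zero, a unipotent operator has the same fixed vectors as each of its non-zero powers. So the kernel of $t_i-1$ on $W_i$ is $W_{i-1}$, and $\dim W_i\leqslant e\dim W_{i-1}$.
\end{proof}

\subsection{Baire category}\label{subsec:Baire}

We give the countable sets $Y^{(m)}_i$ the discrete topology and $Y_i$ the limit topology, and we do the same for $E^{(1)}_i$. These spaces are Polish. A basis of neighborhoods of $y\in Y_i$ is given by the orbits $E^{(m)}_iy$, which are the fibers of $Y_i\to Y^{(m)}_i$. In particular, the face maps of $Y$ are continuous and open. We use the following facts about Polish spaces, for which we refer to \cite{Kec95}.

\begin{itemize}
\item[(B1)] Analytic sets have the Baire property (Theorem~21.6 there).
\item[(B2)] An analytic equivalence relation with meager classes on a non-empty Polish space has $\cc$ classes. Indeed, it is meager by the Kuratowski--Ulam theorem (8.41), so Mycielski's theorem (19.1) gives a Cantor set of inequivalent points.
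\item[(B3)] If an analytic set $P\subseteq S\times S'$ projects onto $S$, then it contains the graph of a continuous map defined on a dense $G_\delta$ subset of $S$. This combines the Jankov--von Neumann theorem (18.1), (B1), and the generic continuity of Baire measurable maps (8.38).
\end{itemize}

We encode $i$-chains of $Y$ by points of the Polish space $\coprod_{p\geqslant0}(\QQ\times Y_i)^p$, with $\QQ$ discrete. Whether two codes define the same chain depends only on their coefficients and on which of their simplices are equal. It is thus a Borel condition.

\section{Generic contractions}\label{sec:generic}

In this section, we show that small homology gives a chain homotopy which is locally described by a single formula. We then apply this formula to the fiber powers of $Y$.

\subsection{Construction}

For a topological space $U$, let $Y^U$ be the simplicial set whose $i$-simplices are the continuous maps $U\to Y_i$. It contains $Y$ as the constant maps. For $U\subseteq Y_i$, the inclusion is an $i$-simplex $\iota_U$ of $Y^U$.

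\begin{definition}[Generic contraction]
A \emph{generic contraction of height $n$ and level $\ell$} consists of the following data, for $0\leqslant i\leqslant n$: a dense $G_\delta$ subset $A_i\subseteq Y_i$, a countable partition of $A_i$ into relatively open subsets called \emph{cells}, and chains $r_U\in C_i(Y)$ and $h_U\in C_{i+1}(Y^U)$ for each cell $U\subseteq A_i$. We require that:
\begin{enumerate}
\item for $i>0$, each face map $d_a$ sends $U$ into a cell $U_a\subseteq A_{i-1}$;
\item the map $\iota_U$ and the simplices of $h_U$ become constant after projection to $Y^{(\ell)}$;
\item in $C_i(Y^U)$, and with the last sum omitted for $i=0$, one has
\begin{equation}\label{eq:contraction}
\iota_U=r_U+\partial h_U+\sum_{a=0}^i(-1)^a\,h_{U_a}\circ d_a\ .
\end{equation}
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:contraction}
If $\dim H_i(Y)<\cc$ for all $i\leqslant n$, then there is a generic contraction of height $n$ and of any given level $\ell$.
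\end{proposition}

\begin{proof}
The set $Y_0$ is a point, for which we take $r_U=\iota_U$ and $h_U=0$. Suppose that the data are constructed in degrees less than $i$. For $y$ in a cell $U$, put $h(y)\coloneqq h_U(y)$ and $r(y)\coloneqq r_U$, and extend linearly. Evaluating \eqref{eq:contraction} gives $y=r(y)+\partial h(y)+h(\partial y)$.

Since the face maps are continuous and open, $\bigcap_ad_a^{-1}(A_{i-1})$ is a dense $G_\delta$ subset of $Y_i$. We partition it into relatively open pieces according to the cells containing the faces. To \emph{refine} a piece will mean to pass to a dense $G_\delta$ subset of it and to partition that subset into countably many relatively open pieces. The cells will be obtained by refining three times.

\medskip

Let $W$ be a piece, and put $c(y)\coloneqq y-h(\partial y)$ for $y\in W$. The chain $\partial c(y)=r(\partial y)$ does not depend on $y\in W$, so each difference $c(y)-c(y')$ is a cycle. Say that $y\sim y'$ if this cycle is a boundary. This is an analytic equivalence relation. It has at most $|H_i(Y)|<\cc$ classes. By (B2), every non-empty open subset of $W$ meets some class in a non-meager set. By (B1), it contains a non-empty open set in which one class is comeager. Using a maximal disjoint family of such open sets, we refine $W$ so that each piece lies in one class.

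\medskip

In each new piece, choose a point $y_0$ and put $r\coloneqq c(y_0)$. Every $c(y)-r$ is now a boundary. By (B3), on a dense $G_\delta$ subset we can choose continuously the code of a chain $h(y)$ with $\partial h(y)=c(y)-r$. The length of this code and its coefficients are locally constant. So are the images in $Y^{(\ell)}$ of its simplices and of $y$. After a second refinement, each piece $U$ thus carries chains $r_U$ and $h_U$ satisfying (1) and (2), and \eqref{eq:contraction} holds after evaluation at any point of $U$.

\medskip

Only finitely many continuous maps $U\to Y_i$ occur in \eqref{eq:contraction}. The set on which two of them agree is closed, so its boundary is nowhere dense. We remove these boundaries and refine a third time, so that any two of the maps agree everywhere or nowhere on each piece. Evaluation at a point is then injective on the set of their restrictions to the piece. Hence \eqref{eq:contraction} holds in $C_i(Y^U)$.
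\end{proof}

\subsection{Vanishing in fiber powers}

For $k,\ell\geqslant1$, consider the $k$-fold fiber product
\[
Z_{k,\ell}\coloneqq Y\times_{Y^{(\ell)}}\cdots\times_{Y^{(\ell)}}Y\ .
\]
It contains $(F^{(m)})^k$ for $m\geqslant\ell$. The next lemma will allow us to put cycles in general position.

\begin{lemma}\label{lem:open}
Let $P$ be a finite semi-simplicial set in which every simplex has pairwise distinct vertices. For $p\in P_i$, evaluation at $p$ is a continuous open map from the Polish group $\Hom(P,E^{(m)})$ of semi-simplicial maps onto $E^{(m)}_i$.
\end{lemma}

\begin{proof}
The iterated faces of $p$ are pairwise distinct. So any $i$-simplex of $E^{(s)}$ defines a map on $p$ and its faces. This map extends to $P$, one simplex at a time, because $E^{(s)}$ is a contractible Kan complex. Thus evaluation sends $\Hom(P,E^{(s)})$ onto $E^{(s)}_i$ for every $s\geqslant m$. These subgroups form bases of neighborhoods of the identity.
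\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $n,\ell\geqslant1$ and suppose that $\dim H_i(Y)<\cc$ for all $i\leqslant n$. There is $m\geqslant\ell$ such that, for every $k$, the map
\[
H_n\big((F^{(m)})^k\big)\longrightarrow H_n(Z_{k,\ell})
\]
is zero.
\end{theorem}

\begin{proof}
Fix a generic contraction of height $n$ and level $\ell$, and write $Z\coloneqq Z_{k,\ell}$. Call a simplex $\by=(y_1,\dots,y_k)$ of $Y^k$ \emph{monochromatic} if all the $y_a$ lie in one cell $U$. Its faces are then monochromatic. Evaluation at $y_1,\dots,y_k$ is a simplicial map $Y^U\to Y^k$. Let $h(\by)$ and $r(\by)$ be the images of $h_U$ and $r_U$ under this map. By condition (2), $\by$ and $h(\by)$ are chains of $Z$. The chain $r(\by)$ lies in the diagonal and depends only on $U$. Equation \eqref{eq:contraction} gives $\by=r(\by)+\partial h(\by)+h(\partial\by)$. Therefore, an $n$-cycle $w$ made of monochromatic simplices satisfies
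\begin{equation}\label{eq:mono}
w=r(w)+\partial h(w)\quad\text{in }C_n(Z)\ .
\end{equation}

\medskip

We now choose $m$. Let $T$ be the semi-simplicial set whose $i$-simplices are the sequences of $i+1$ distinct elements of $\{0,\dots,n\}$. Each face map $T_n\to T_{n-1}$ is a bijection. Let $o\in Y_n$ be the degenerate simplex at the base point. By Lemma~\ref{lem:open} and Baire's theorem, there is a map $g\colon T\to E^{(1)}$ such that $g(\tau)o\in A_n$ for all $\tau\in T_n$. Let $U_\tau$ be the cell containing $g(\tau)o$. Since $T_n$ is finite, there is $m\geqslant\ell$ such that
\begin{equation}\label{eq:m}
g(\tau)F^{(m)}_n\cap A_n\subseteq U_\tau\qquad\text{for all }\tau\in T_n\ .
\end{equation}

\medskip

Let $z=\sum_\nu c_\nu\by_\nu$ be an $n$-cycle of $(F^{(m)})^k$. Its image under the constant map is a boundary, since $n\geqslant 1$. Subtracting this image, we may assume that $\sum_\nu c_\nu=0$. The chain
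\[
z_T\coloneqq\frac1{|T_n|}\sum_{\tau\in T_n}\sum_\nu c_\nu\,(\tau,\by_\nu)
\]
is a cycle in the degreewise product $T\times(F^{(m)})^k$, and it projects to $z$. Let $P$ be the finite semi-simplicial set generated by the $(\tau,\by_\nu)$. Its simplices have distinct vertices. By Lemma~\ref{lem:open} and Baire's theorem again, there are maps $\gamma_1,\dots,\gamma_k\colon P\to E^{(m)}$ such that $g(\tau)\gamma_a(p)y_a\in A_n$ for every $a$ and every $n$-simplex $p=(\tau,\by)$ of $P$. Define
\[
\varphi\colon P\longrightarrow Z\ ,\qquad
p=(\tau,\by)\longmapsto\big(g(\tau)\gamma_1(p)y_1,\dots,g(\tau)\gamma_k(p)y_k\big)\ .
\]
By \eqref{eq:m}, the simplex $\varphi(\tau,\by_\nu)$ is monochromatic with cell $U_\tau$. As $\sum_\nu c_\nu=0$, we get $r(\varphi(z_T))=0$. So $\varphi(z_T)$ is a boundary in $Z$, by \eqref{eq:mono}.

\medskip

Finally, the simplicial set $S\coloneqq E^{(1)}\times(E^{(m)})^k$ is contractible. The map
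\[
S\times Z\longrightarrow Z\ ,\qquad(g,\gamma_1,\dots,\gamma_k,\by)\longmapsto(g\gamma_1y_1,\dots,g\gamma_ky_k)
\]
agrees with the projection on $\{1\}\times Z$. The two maps therefore agree in homology. Hence $\varphi(z_T)$ and $z$ are homologous in $Z$.
\end{proof}

\section{The obstruction to goodness}\label{sec:obstruction}

We now show that Theorem~\ref{thm:vanishing} forces $X$ to be slim. This needs two ingredients: enough cycles in the fibers $F^{(m)}$, and enough cohomology classes on the fiber powers.

\subsection{Restriction to the fibers}

\begin{lemma}\label{lem:restriction}
Suppose that $V^i_{j'}$ is finite dimensional for all $i<q$ and all $j'$. If $m$ is large enough for $Y^{(m)}\cov j$ to be defined, then the restriction $\rho\colon V^q_j\to H^q(F^{(m)})$ has finite dimensional kernel.
\end{lemma}

\begin{proof}
The fibrations $Y^{(s)}\cov j\to Y^{(m)}\cov j$ have fibers $F^{(m,s)}$. The colimit of their Serre spectral sequences reads
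\[
E_2^{p,i}=\colim_sH^p\big(Y^{(m)}\cov j;H^i(F^{(m,s)})\big)\ \Longrightarrow\ V^{p+i}_j\ .
\]
The base has finite Betti numbers and the coefficients are nilpotent. By Remark~\ref{rem:colim}, all terms of row $i$ are finite dimensional as soon as $H^i_c(F^{(m)})$ is.

First consider this spectral sequence for the index $j'$ with $N_{j'}=\pi_1Y^{(m)}$. The base is then simply connected, so $E_2^{0,i}=H^i_c(F^{(m)})$. The differentials leaving this term land in lower rows, and $E_\infty^{0,i}$ is a quotient of $V^i_{j'}$. By induction, $H^i_c(F^{(m)})$ is finite dimensional for all $i<q$.

Now return to the index $j$. The kernel of $V^q_j\to H^q_c(F^{(m)})$ is filtered by the terms $E_\infty^{p,q-p}$ with $p\geqslant1$, so it is finite dimensional. The map $H^q_c(F^{(m)})\to H^q(F^{(m)})$ is injective by Proposition~\ref{prop:AR}.
\end{proof}

\subsection{Invariants of tensor powers}

Let $V$ be an $N_j$-module and put $x\coloneqq t_j-1$. We let $N_j$ act diagonally on $V^{\otimes k}$, and we write $x_a$ for the action of $x$ on the $a$th factor. Since $t_j$ is central, the operators $x_a$ commute with $N_j$. We set $\xi\coloneqq x_1\cdots x_k$.

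\begin{lemma}\label{lem:invariants}
Suppose that $V$ is locally nilpotent and infinite dimensional, and that $\ker x$ is finite dimensional. For some $k$ with $1\leqslant k\leqslant j+1$, no power of $\xi$ kills $(V^{\otimes k})^{N_j}$.
\end{lemma}

\begin{proof}
Put $V_s\coloneqq\ker x^s$ and $v\coloneqq\dim V_1$. Then $\dim V_s\leqslant sv$. These submodules exhaust $V$, so they increase strictly and $\dim V_s\geqslant s$. Let $a_k(s)$ be the dimension of $(V_s^{\otimes k})^{N_j}$, with $a_0(s)=1$.

Suppose that $\xi^r$ kills $(V^{\otimes k})^{N_j}$ for all $1\leqslant k\leqslant j+1$. The kernel of $x_a$ on $(V_s^{\otimes k})^{N_j}$ is isomorphic to $\big(V_1\otimes V_s^{\otimes(k-1)}\big)^{N_j}$. It has dimension at most $v\,a_{k-1}(s)$, since $V_1$ is an iterated extension of $v$ trivial lines. The nullity of a composite is at most the sum of the nullities, so
\[
a_k(s)\leqslant rkv\,a_{k-1}(s)\ .
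\]
It follows that $a_{j+1}(s)$ is bounded independently of $s$.

On the other hand, $(g-1)^{sv}$ kills $V_s$ for every $g\in N_j$, and so $(g-1)^{ksv}$ kills $V_s^{\otimes k}$. Lemma~\ref{lem:dim}, with $k=j+1$, gives
\[
s^{j+1}\leqslant\dim V_s^{\otimes(j+1)}\leqslant\big((j+1)sv\big)^j\,a_{j+1}(s)\ .
\]
This is impossible for large $s$.
\end{proof}

\subsection{Homology of the completion}

\begin{theorem}\label{thm:obstruction}
Suppose that $X$ is not slim. Let $(q,j)$ be the lexicographically smallest pair such that $V^q_j$ is infinite dimensional. Then $\dim H_n(\QQ_\infty X)=\cc$ for some $n\leqslant q(j+1)$.
\end{theorem}

\begin{proof}
We have $q,j\geqslant1$. Put $V\coloneqq V^q_j$, $N\coloneqq N_j$, and $x\coloneqq t_j-1$. By \eqref{eq:Wang} and the minimality of $j$, the kernel of $x$ on $V$ is finite dimensional. The space $Y$ has at most $\cc$ simplices. So, if the theorem fails, then $\dim H_i(Y)<\cc$ for all $i\leqslant q(j+1)$. Fix $1\leqslant k\leqslant j+1$ and put $n\coloneqq qk$. We show that a power of $\xi$ kills $(V^{\otimes k})^N$, which contradicts Lemma~\ref{lem:invariants}.

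\medskip

Let $Q_s\coloneqq(Y^{(s)}\cov j)^k/N$ be the quotient by the diagonal action. The colimit of the Cartan--Leray spectral sequences is
\[
E_2^{p,i}=\colim_sH^p\Big(N;H^i\big((Y^{(s)}\cov j)^k\big)\Big)\ \Longrightarrow\ \colim_sH^{p+i}(Q_s)\ .
\]
The action of $t_j$ on any one factor commutes with $N$. So the operators $x_a$ act on this spectral sequence. Choose $e$ such that $x^e$ kills the finite dimensional modules $V^i_j$ with $i<q$. In total degree less than $n$, every K\"unneth summand has a factor of degree less than $q$. By Remark~\ref{rem:colim}, $\xi^e$ therefore kills $E_2^{p,i}$ for all $i<n$.

Let $w\in(V^{\otimes k})^N\subseteq E_2^{0,n}$. The $n$ possibly non-zero differentials leaving this position land in rows $i<n$. Hence $\xi^{en}w$ survives: it is the pullback of a class of some $H^n(Q_s)$.

\medskip

Choose $\ell$ such that $Y^{(\ell)}\cov j$ is defined, and let $m\geqslant \ell$ be given by Theorem~\ref{thm:vanishing}. The coordinates of a simplex of $Z_{k,\ell}$ have a common image in $Y^{(\ell)}$. A lift of this image to $Y^{(\ell)}\cov j$ lifts all of them to $Y\cov j$, and it is unique up to $N$. This defines a map $Z_{k,\ell}\to Q_s$ through which $(F^{(m)})^k\to Q_s$ factors. By Theorem~\ref{thm:vanishing}, the class $\xi^{en}w$ restricts to zero on $(F^{(m)})^k$.

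Over a field, the cross product is injective. Thus $\xi^{en}w$ lies in the kernel of $\rho^{\otimes k}$, where $\rho$ is the map of Lemma~\ref{lem:restriction}. As $\ker\rho$ is finite dimensional, it is killed by some power $x^{e'}$. Then $\xi^{e'}$ kills
\[
\ker\rho^{\otimes k}=\sum_{a=1}^kV^{\otimes(a-1)}\otimes\ker\rho\otimes V^{\otimes(k-a)}\ .
\]
So $\xi^{en+e'}w=0$, and the exponent does not depend on $w$.
\end{proof}

\section{Good spaces}\label{sec:good}

It remains to pass from slimness to nilpotence. We then derive the classification and show that it does not extend to all spaces.

\subsection{Slim simplicial sets}

\begin{proposition}\label{prop:D}
Let $X$ be slim. Then $D<\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] One has $b_n(X)\leqslant1$ for some $n\geqslant1$.
\item[(b)] The group $\pi_1X$ is virtually solvable.
\end{enumerate}
Moreover, $b_n(X)=0$ implies $D<n$.
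\end{proposition}

\begin{proof}
Let $\kappa^q_j$ be the dimension of the kernel of $t_j-1$ on $V^q_j$. It is also the dimension of the cokernel, and it vanishes only if $V^q_j=0$. By \eqref{eq:Wang},
\begin{equation}\label{eq:Betti}
\dim V^q_{j-1}=\kappa^q_j+\kappa^{q-1}_j\ .
\end{equation}
So $V^q_{j-1}=0$ implies $V^q_j=V^{q-1}_j=0$. Since no $V^0_j$ vanishes, $V^q_j=0$ implies $D<j+q$. This proves the last assertion. If $b_n(X)\leqslant1$ and $D\geqslant1$, then $V^n_1$ or $V^{n-1}_1$ vanishes by \eqref{eq:Betti}. This settles (a).

\medskip

In case (b), the groups $\pi_1Y^{(s)}$ are the Malcev completions of the lower central quotients of $\pi_1X$. Malcev completion is exact and is unchanged by passing to a subgroup of finite index. Hence the derived lengths of the $N_i$ are bounded by some $\lambda$. Suppose that $D=\infty$, and put $N_{i,j}\coloneqq\ker(N_i\to N_j)$. The space $V^1_j$ is the increasing union of the duals of the vector spaces $N_{i,j}/[N_{i,j},N_{i,j}]$. As it is finite dimensional, there is $j'>j$ such that $N_{i,j'}\subseteq[N_{i,j},N_{i,j}]$ for all $i\geqslant j'$. Applying this $\lambda$ times, starting from $j=0$, we find $j''$ with $N_{i,j''}=1$ for all $i\geqslant j''$. This contradicts $D=\infty$.
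\end{proof}

\begin{proposition}\label{prop:nilpotent}
The following are equivalent, and they imply that $X$ is $\QQ$-good.
\begin{enumerate}
\item[(i)] The simplicial set $X$ is slim and $D<\infty$.
\item[(ii)] The space $Y$ is nilpotent.
\item[(iii)] All the homotopy groups of $Y$ are countable.
\end{enumerate}
\end{proposition}

\begin{proof}
For $q\geqslant2$, put $\Pi^q\coloneqq\colim_s(\pi_qY^{(s)})^\vee$, so that $\pi_qY=(\Pi^q)^\vee$. Condition (iii) says that $D$ is finite and that all the $\Pi^q$ are finite dimensional. If $\Pi^q$ is finite dimensional, then $\pi_qY\to\{\pi_qY^{(s)}\}_s$ is a pro-isomorphism. In particular, $\pi_qY$ embeds in some $\pi_qY^{(s)}$ and is a nilpotent module. Recall that a map of towers of connected spaces which induces pro-isomorphisms on homotopy groups also does so on homology \cite[Chapter~III, \S3]{BK72}.

Assume (iii). Then $Y$ is a rational nilpotent space of finite type, and so are the $Y\cov j$. The recalled result gives $V^q_j=H^q(Y\cov j)$. This proves (i) and (ii). For $j=0$, it shows that $X$ is good.

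\medskip

Assume (i) or (ii). In case (ii), the groups $N_j$ have bounded nilpotence class and their abelianizations have dimension at most $b_1(X)$. So $D<\infty$ in both cases. We show by induction on $q\geqslant2$ that $\Pi^q$ is finite dimensional. For a connected space $Z$ with Postnikov section $P_{q-1}Z$, there is a natural exact sequence
\[
H^q(Z)\longrightarrow\Hom(\pi_qZ,\QQ)^{\pi_1Z}\longrightarrow H^{q+1}(P_{q-1}Z)\ .
\]
Take for $Z$ either $Y^{(s)}$ or its universal cover $Y^{(s)}\cov D$, and pass to the colimit. By the induction hypothesis and the recalled result, the last term becomes $H^{q+1}(P_{q-1}Y)$ or $H^{q+1}(P_{q-1}Y\cov D)$. Both are finite dimensional.

In case (i), we use the universal covers. The first two terms become $V^q_D$ and $\Pi^q$, so $\Pi^q$ is finite dimensional. In case (ii), we use the $Y^{(s)}$ and find that $(\Pi^q)^{N_D}$ is finite dimensional. The module $\Pi^q$ is nilpotent because its dual is, so Lemma~\ref{lem:dim} applies.
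\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $X$ be a connected degreewise finite simplicial set. Suppose that $b_n(X)\leqslant1$ for some $n\geqslant1$, as is the case when $X$ is finite, or that $\pi_1X$ is virtually solvable. The following are equivalent.
\begin{enumerate}
\item The simplicial set $X$ is $\QQ$-good.
\item One has $\dim H_n(\QQ_\infty X)<\cc$ for every $n$.
\item The space $\QQ_\infty X$ is nilpotent.
\item All the homotopy groups of $\QQ_\infty X$ are countable.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $X$ is slim by Theorem~\ref{thm:obstruction}, and $D<\infty$ by Proposition~\ref{prop:D}. Proposition~\ref{prop:nilpotent} then gives (3). It also shows that (3) and (4) are equivalent and imply (1).
\end{proof}

\begin{corollary}\label{cor:Lie}
For a pointed connected finite simplicial set $X$, the unit $X\to\Ri\Li(X)$ is a rational homology equivalence if and only if $H_n(\Li(X))$ is finite dimensional for all $n\geqslant1$.
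\end{corollary}

\begin{proof}
The unit is the $\QQ$-completion \cite[Section~7.4]{RNV20}. By Berglund's theorem \cite{Ber15}, see also \cite[Section~6.1]{RNV20}, we have $\pi_n\Ri\Li(X)\cong H_n(\Li(X))$. The complex $\Li(X)$ is the limit of a tower of finite dimensional complexes. So each of its homology groups is the limit of a tower of finite dimensional vector spaces, and is countable exactly when it is finite dimensional. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $X$ be a connected finite complex with $b_1(X)>0$.
\begin{enumerate}
\item If $X$ is $\QQ$-good, then $\chi(X)=0$ and $b_1(X)\leqslant D\leqslant\dim X$.
\item If $\dim X\leqslant2$, then $X$ is $\QQ$-good if and only if it has the rational cohomology ring of $S^1$ or of $S^1\times S^1$.
\item If $b_2(X)\leqslant b_1(X)-2$, then $\dim H_2(\QQ_\infty X)=\cc$. This applies to every closed surface of negative Euler characteristic.
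\end{enumerate}
\end{corollary}

\begin{proof}
Since $\pi_1Y^{(2)}=H_1(X)$, we have $D\geqslant b_1(X)\geqslant1$.

(1) By Theorem~\ref{thm:obstruction}, $X$ is slim. Proposition~\ref{prop:D} gives $D\leqslant\dim X$. The alternating sum of \eqref{eq:Betti} for $j=1$ gives $\chi(X)=0$.

(2) Suppose that $X$ is good. By \eqref{eq:Betti}, we have $V^q_j=0$ for $q\geqslant2$ and $j\geqslant1$. The simply connected rational space $Y\cov D$ has cohomology $V^*_D$, so it is contractible. As $D\leqslant2$, the space $Y$ is $K(\QQ,1)$ or $K(\QQ^2,1)$. Conversely, if $X$ has one of the two given rings, then a basis of $H^1(X;\mathbb{Z})$ defines a rational homology equivalence to a circle or a torus. Such a map induces an equivalence of completions, so $X$ is good.

(3) If $V^1_1$ were finite dimensional, then \eqref{eq:Wang} would give $b_1=\kappa_1^1+1$ and $b_2\geqslant\kappa^1_1$, against the hypothesis. So Theorem~\ref{thm:obstruction} applies with $q=j=1$. The degree $n=1$ is excluded, because the $\QQ$-completion of a finitely generated group has the same first rational homology as the group \cite[\S13]{Bou77}.
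\end{proof}

\begin{remark}\label{rem:open}
Among degreewise finite simplicial sets, our results leave undecided only those which are slim and have $D=\infty$. Any such $X$ has $b_n(X)\geqslant2$ for all $n\geqslant1$, and $\pi_1X$ is not virtually solvable. The finiteness of the skeleta, as opposed to that of the Betti numbers, is used in an essential way in Appendix~\ref{app}. We do not know whether goodness implies nilpotence of the completion for every space with finite Betti numbers.
\end{remark}

\subsection{A good space with non-nilpotent completion}\label{subsec:example}

Let $R\subset\QQ[[x]]$ be the countable ring of power series which are algebraic over $\QQ(x)$. We have $R/x^sR=\QQ[x]/(x^s)$, and $x$ acts invertibly on $\QQ[[x]]/R$. The multiplicative group $A\coloneqq1+xR$ is uniquely divisible, and it acts on every $R$-module.

\begin{theorem}\label{thm:example}
For the countable metabelian group $\Gamma\coloneqq R\rtimes A$, the space $K(\Gamma,1)$ is $\QQ$-good. Its completion is $K(\widehat\Gamma,1)$, where $\widehat\Gamma\coloneqq\QQ[[x]]\rtimes A$ is not nilpotent.
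\end{theorem}

\begin{proof}
Let $M_1,\dots,M_k$ be $R$-modules. The homology $H_*(A;M_1\otimes\cdots\otimes M_k)$ for the diagonal action is a module over $\QQ[x_1,\dots,x_k]$. As $A$ is abelian, its elements act trivially on this homology. So $\prod_a(1+cx_a)$ acts as the identity for every $c\in\QQ$. It follows that the elementary symmetric polynomials of positive degree act as zero. Since $x_a$ is a root of $\prod_b(T-x_b)$, we obtain
\begin{equation}\label{eq:kill}
x_a^k\cdot H_*(A;M_1\otimes\cdots\otimes M_k)=0\qquad\text{for }1\leqslant a\leqslant k\ .
\end{equation}

In particular, this homology vanishes if one factor is $\QQ[[x]]/R$. Changing one factor at a time, we see that $R^{\otimes k}\to\QQ[[x]]^{\otimes k}$ induces an isomorphism on $H_*(A;-)$.

Next, the inclusion $x^{s+k}R\to x^sR$ is isomorphic to multiplication by $x^k$ on $R$. By \eqref{eq:kill}, it induces zero on homology when it is inserted in one factor, whatever the other factors are. Changing again one factor at a time, we see that
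\[
H_p(A;R^{\otimes k})\longrightarrow\big\{H_p\big(A;(R/x^sR)^{\otimes k}\big)\big\}_s
\]
is a pro-isomorphism.

\medskip

Both conclusions pass to exterior powers, which are natural summands of tensor powers. Put $\Gamma_s\coloneqq(R/x^sR)\rtimes A$. The Lyndon--Hochschild--Serre spectral sequences
\[
H_p(A;\Lambda^kM)\Longrightarrow H_{p+k}(M\rtimes A)
\]
show that $H_n(\Gamma)\to H_n(\widehat\Gamma)$ is an isomorphism and that $H_n(\Gamma)\to\{H_n(\Gamma_s)\}_s$ is a pro-isomorphism.

The classifying spaces of the $\Gamma_s$ form a tower of fibrations between rational nilpotent spaces. By the tower lemma \cite[Chapter~III, \S6]{BK72}, a map to such a tower which induces pro-isomorphisms on homology identifies its limit with the $\QQ$-completion. Here the limit is $K(\widehat\Gamma,1)$, so $K(\Gamma,1)$ is good. Finally, the iterated commutators of $1+x\in A$ with $1\in R$ are the elements $\pm x^s\neq0$. Hence $\widehat\Gamma$ is not nilpotent.
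\end{proof}

\appendix

\section{Continuous and ordinary cohomology}\label{app}

We return to a degreewise finite $X$ and show that ordinary cycles detect the continuous cohomology of the fibers $F^{(m)}$. We use the following classical result, see \cite{BD75}. If $\pi$ is a finitely generated nilpotent group, then $\QQ[\pi]$ is Noetherian and its augmentation ideal $I$ has the \emph{Artin--Rees property}: for finitely generated modules $M'\subseteq M$ and any $r$, there is $r'$ with $M'\cap I^{r'}M\subseteq I^rM'$. Consequently, the functors
\[
M^\circ\coloneqq\bigcup_r(M/I^rM)^\vee\subseteq M^\vee\qquad\text{and}\qquad\Phi(M)\coloneqq M^\vee/M^\circ
\]
are exact on finitely generated modules.

\begin{proposition}\label{prop:AR}
For all $m$ and $q$, the map $H^q_c(F^{(m)})\to H^q(F^{(m)})$ is injective.
\end{proposition}

\begin{proof}
Put $M_i\coloneqq H_i(\B G^m)$. The map $\B G^m\to F^{(m)}$ gives composites $u_i\colon H^i_c(F^{(m)})\to M_i^\vee$, and it suffices to show that they are injective. Since Malcev completion preserves rational homology, we may replace $F^{(m,s)}$ by $\B(G^m/G^s)$ and $Y^{(s)}$ by $\B(G/G^s)$ in all cohomology groups.

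The space $S\coloneqq\B(G/G^m)$ is nilpotent with finitely generated homotopy groups. Let $\pi$ be its fundamental group and $\widetilde S$ its universal cover. Each $H_p(\widetilde S)$ is a finite dimensional nilpotent $\pi$-module. Since $\QQ[\pi]$ is Noetherian, $C_*(\widetilde S)$ is homotopy equivalent to a complex $C$ of finitely generated free modules. In particular, $H^p(S;-)$ commutes with filtered colimits.

\medskip

\emph{The modules $M_i$ are finitely generated.} Pull the fibration $\B G\to S$ back to $\widetilde S$. The total space is equivalent to a $\pi$-cover of the degreewise finite simplicial set $X$. Its homology modules are therefore finitely generated. The Serre spectral sequence is one of $\pi$-modules, with $E^2_{p,i}=H_p(\widetilde S)\otimes M_i$. If $M_i$ is finitely generated for $i<q$, then so are all the terms in these rows, and hence so is $E^2_{0,q}=M_q$.

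\medskip

\emph{One has $H^*(S;\Phi(M))=0$ for every finitely generated $M$.} For $M=\QQ[\pi]$, this cohomology is computed by $\Phi(C)$. By exactness, it is $\Phi(H_*(\widetilde S))=0$. In general, choose an exact sequence $0\to M'\to\QQ[\pi]^a\to M\to0$. It gives $H^0(S;\Phi(M))=0$ and $H^p(S;\Phi(M))\cong H^{p-1}(S;\Phi(M'))$. The claim follows by induction on $p$.

\medskip

\emph{The maps $u_i$ are injective.} Consider the maps of fibrations $\B G\to\B(G/G^s)$ over $S$. The relative cohomology groups of their fibers define $\pi$-modules
\[
K^i\coloneqq\colim_sH^i\big(\B(G^m/G^s),\B G^m\big)\ ,
\]
with exact sequences
\[
0\longrightarrow M_{i-1}^\vee/\im u_{i-1}\longrightarrow K^i\longrightarrow\ker u_i\longrightarrow0\ .
\]
The colimit of the relative Serre spectral sequences has $E_2^{p,i}=H^p(S;K^i)$. It converges to zero, by Theorem~\ref{thm:BK}. The module $H^i_c(F^{(m)})$ is locally nilpotent, so $\im u_i\subseteq M_i^\circ$.

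Suppose that the rows below $i$ vanish on the second page. Then $H^0(S;K^i)=0$. The locally nilpotent submodule $M_{i-1}^\circ/\im u_{i-1}$ of $K^i$ has no invariants, so it is zero. The left-hand term of the exact sequence is thus $\Phi(M_{i-1})$, and
\[
H^*(S;K^i)\cong H^*(S;\ker u_i)\ .
\]
Now $\ker u_i$ is locally nilpotent and has no invariants, so it is zero as well. Hence row $i$ vanishes, and we conclude by induction on $i$.
\end{proof}

\end{document}
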